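\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\myparagraph}[1]{\par\smallskip\noindent\textbf{#1.}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\reals}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ts}{\theta_\star}

\title{Confidence Sets under Generalized Self-Concordance\\ by a Continuity Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the finite-sample estimation bound and confidence sets of Liu and Harchaoui for generalized self-concordant losses. One continuity argument along a line segment shows that the empirical risk minimizer exists, is unique, lies near the target, and has a controlled Hessian. It replaces both the calculus of generalized self-concordant functions and the covering argument of the original proof. Probability is needed only for the gradient and the Hessian at the target parameter. As a result, the confidence sets hold under fewer assumptions, and the term $d\log n$ disappears from their critical sample size. We illustrate the results on score matching and on three classical tests.
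\end{abstract}

\section{INTRODUCTION}

A learned parameter is of limited use without a statement of its uncertainty. Asymptotic theory supplies such statements through the Wald and likelihood-ratio confidence sets \cite{vdv}, but it does not say how many observations they require.

Non-asymptotic theory addresses this question. Spokoiny \cite{spokoiny12} treated general parametric models with empirical process methods. Bach \cite{bach} analyzed logistic regression through a variant of self-concordance, and Ostrovskii and Bach \cite{ob} developed this approach for linear prediction. Liu and Harchaoui \cite{lh} then covered all generalized self-concordant losses \cite{st} of order $\nu\in[2,3)$. Their main results, Theorems 1 and 2 of \cite{lh}, are an estimation bound and a Wald confidence set whose size is governed by an \emph{effective dimension}.

Their proof first localizes the estimator using comparison inequalities for generalized self-concordant functions. It then controls the empirical Hessian on a net of an ellipsoid. We do both jobs at once by elementary calculus. Walk from the target toward any point with smaller empirical risk, and stop if the empirical Hessian strays too far from the population Hessian at the target. Until then, the lower bound on the Hessian keeps the walk short, while the upper bound makes the Hessian change slowly. So the stop never occurs.

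\myparagraph{Outline}
Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:main} states the results, reduces them to two propositions, and compares the argument with earlier ones. Section~\ref{sec:examples} gives examples. The complete proof is in Appendix~\ref{app:proofs}, and the two standard inequalities it cites are stated in Appendix~\ref{app:tools}.

\section{PROBLEM FORMULATION}\label{sec:problem}

Let $Z,Z_1,\dots,Z_n$ be i.i.d., and let $\ell(\theta;z)$ be a loss with open convex domain $\Theta\subset\reals^d$. The target $\ts$ minimizes the \emph{population risk} $L(\theta):=\E[\ell(\theta;Z)]$. The model may be misspecified. As in \cite{lh}, we assume that differentiation and expectation commute, that $\nabla L(\ts)=0$, and that $H_\star:=\nabla^2L(\ts)\succ0$.

\myparagraph{Empirical risk minimization}
The estimator $\theta_n$ minimizes $L_n(\theta):=n^{-1}\sum_{i=1}^n\ell(\theta;Z_i)$ over $\Theta$. Its existence and uniqueness are part of what must be proved.

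\myparagraph{Confidence set}
Given $\delta\in(0,1)$, we seek a random set containing $\ts$ with probability at least $1-\delta$. The \emph{Wald} set thresholds $(\theta-\theta_n)^\top\nabla^2L_n(\theta_n)(\theta-\theta_n)$, and the \emph{likelihood-ratio} (LR) set thresholds $2[L_n(\theta)-L_n(\theta_n)]$.

\section{MAIN RESULTS}\label{sec:main}

\subsection{Preliminaries}

\myparagraph{Notation}
Write $S(\theta;z)$ and $H(\theta;z)$ for the gradient and Hessian of $\ell(\cdot;z)$, and $S_n(\theta)$ and $H_n(\theta)$ for those of $L_n$. Set $G_\star:=\E[S(\ts;Z)S(\ts;Z)^\top]$ and $\lambda_\star:=\lambda_{\min}(H_\star)$. For $J\succeq0$, let $\norm{u}_J^2:=u^\top Ju$. On matrices, $\norm{\cdot}_2$ is the spectral norm.

\myparagraph{Effective dimension}
Let $\Omega_\star:=H_\star^{-1/2}G_\star H_\star^{-1/2}$. The effective dimension is $d_\star:=\Tr\Omega_\star$. It enters the bounds through
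\begin{equation}\label{eq:ddelta}
d_\delta:=d_\star+\norm{\Omega_\star}_2\log(e/\delta)\le 2d_\star\log(e/\delta).
\end{equation}

\myparagraph{Generalized self-concordance}
From the theory of \cite{st} we need only the definition.

\begin{definition}
Let $f:\Theta\to\reals$ be convex, three times differentiable, and closed (lower semicontinuous when extended by $+\infty$ outside $\Theta$). It is \emph{$(R,\nu)$-generalized self-concordant} if, for all $\theta\in\Theta$ and $u,v\in\reals^d$,
\begin{equation}\label{eq:gsc}
|D^3f(\theta)[u,u,v]|\le R\,\norm{u}_{\nabla^2f(\theta)}^2\,\norm{v}_{\nabla^2f(\theta)}^{\nu-2}\,\norm{v}_2^{3-\nu}.
\end{equation}
\end{definition}

\subsection{Assumptions}

We use the assumptions of \cite[Thm.~1]{lh}, except that $L$ need not be self-concordant.

\begin{assumption}[Generalized self-concordance]\label{a:gsc}
There are $R>0$ and $\nu\in[2,3)$ such that every $\ell(\cdot;z)$ is $(R,\nu)$-generalized self-concordant.
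\end{assumption}

The other two assumptions concern the single point $\ts$.

\begin{assumption}[Sub-Gaussian gradient]\label{a:grad}
We have $\norm{G_\star^{-1/2}S(\ts;Z)}_{\psi_2}\le K_1$, where the norm is defined in Appendix~\ref{app:tools}.
\end{assumption}

\begin{assumption}[Matrix Bernstein condition]\label{a:hess}
For some $K_2>0$, the centered matrix $Q:=H_\star^{-1/2}H(\ts;Z)H_\star^{-1/2}-I_d$ satisfies $\E[Q^j]\preceq\frac12j!\,K_2^{j-2}\,\E[Q^2]$ for all $j\ge3$, and $\sigma_H^2:=\norm{\E[Q^2]}_2$ is finite.
\end{assumption}

\subsection{Main Results}

Let $c_0$ be the absolute constant of Lemma~\ref{lem:mgf}, and put
\[
C_0:=8\cdot200^2c_0,\qquad \varepsilon_n:=4c_0K_1^2\,\frac{d_\delta}{n}.
\]

\begin{theorem}\label{thm:est}
Suppose that Assumptions~\ref{a:gsc}--\ref{a:hess} hold and that
\begin{equation}\label{eq:n}
n\ge\max\Big\{4(K_2+2\sigma_H^2)\log(4d/\delta),\ \ \lambda_\star^{-1}\big[C_0K_1^2R^2d_\delta\big]^{1/(3-\nu)}\Big\}.
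\end{equation}
Then, on an event of probability at least $1-\delta$, the risk $L_n$ has a unique minimizer $\theta_n$, and
\[
\norm{\theta_n-\ts}_{H_\star}^2\le9\varepsilon_n.
\]
\end{theorem}

The two confidence sets require no further assumptions or observations.

\begin{theorem}\label{thm:wald}
Under the same conditions and on the same event, $\ts$ belongs to
\[
\mathcal C_{\mathrm{Wald},n}(\delta):=\big\{\theta\in\Theta:\norm{\theta-\theta_n}_{H_n(\theta_n)}^2\le15\varepsilon_n\big\}.
\]
\end{theorem}

\begin{corollary}\label{cor:lr}
Under the same conditions and on the same event, $\ts$ belongs to
\[
\mathcal C_{\mathrm{LR},n}(\delta):=\big\{\theta\in\Theta:2[L_n(\theta)-L_n(\theta_n)]\le3\varepsilon_n\big\}.
\]
\end{corollary}

\myparagraph{Remark}
By \eqref{eq:ddelta}, these statements imply Theorem 1, Theorem 2 and Corollary 3 of \cite[Sec.~3.3]{lh}. They also give the refinement stated there, in which $d_\delta$ replaces $d_\star\log(e/\delta)$. The appendix of \cite{lh} restates the theorems with no factor $K_1^2$ in front of $d_\star$. That factor cannot be omitted, as Example~\ref{ex:location} shows.

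\medskip
The proof rests on two propositions, which involve the quantities
\[
g:=\norm{S_n(\ts)}_{H_\star^{-1}},\qquad
\Delta(\theta):=\norm{H_\star^{-1/2}H_n(\theta)H_\star^{-1/2}-I_d}_2
=\sup_{\norm{u}_{H_\star}=1}\big|\norm{u}_{H_n(\theta)}^2-1\big|.
\]
The first is deterministic and bounds all three statistics by $g^2$.

\begin{proposition}\label{prop:local}
Let Assumption~\ref{a:gsc} hold, and put $\kappa:=R\,(2n)^{(\nu-2)/2}\lambda_\star^{(\nu-3)/2}$. If $\Delta(\ts)\le3/5$ and $\kappa g\le1/200$, then $L_n$ has a unique minimizer $\theta_n$, and
\[
\norm{\theta_n-\ts}_{H_\star}^2\le9g^2,\qquad
\norm{\theta_n-\ts}_{H_n(\theta_n)}^2\le15g^2,\qquad
2[L_n(\ts)-L_n(\theta_n)]\le3g^2.
\]
\end{proposition}

The second is routine concentration for two i.i.d.\ averages.

\begin{proposition}\label{prop:conc}
Let Assumptions~\ref{a:grad} and~\ref{a:hess} hold, and let $n\ge4(K_2+2\sigma_H^2)\log(4d/\delta)$. With probability at least $1-\delta$, we have both $g^2\le\varepsilon_n$ and $\Delta(\ts)\le3/5$.
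\end{proposition}

Although $\kappa$ may grow with $n$, the product $\kappa g$ is of order $n^{(\nu-3)/2}$. The second term in \eqref{eq:n} makes this product small enough for Proposition~\ref{prop:local}.

\subsection{Discussion}

\myparagraph{Comparison to the original proof}
The localization in \cite{lh} imports a sum rule, a Hessian comparison and a function-value comparison from \cite[Props.~1, 8 and 10]{st}. The comparisons involve three auxiliary functions defined by cases in $\nu$, and a monotonicity analysis of these functions produces the localization threshold. The Wald set then takes a second argument, with a net, matrix concentration at each of its points, and self-concordance of both $L_n$ and $L$.

Proposition~\ref{prop:local} replaces all of this, starting directly from \eqref{eq:gsc}. No net is needed because the Hessian matters only within distance $6g$ of $\ts$. This is why Theorem~\ref{thm:wald} drops two hypotheses of \cite[Thm.~2]{lh}: the Bernstein condition on a neighborhood of $\ts$, and $n\gtrsim d\log n$. We neither need nor recover the Hessian bound on an ellipsoid of fixed radius in \cite[Prop.~6]{lh}.

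\myparagraph{Comparison to other non-asymptotic work}
For $\nu=2$, Fisher et al.\ \cite[Thm.~1]{fisher} already control $H_n(\theta_n)$ without a net. They apply the localization result of \cite{ob} and then a self-concordant Hessian comparison. Localizing a convex minimizer along rays is classical \cite{hp}, and the sublevel set in our proof is also used in \cite{lh}. Kuchibhotla \cite{kuchibhotla} and Spokoiny \cite{spokoiny25} give deterministic bounds in terms of the gradient at one point, taking as a hypothesis the stability of the Hessian or of the quadratic approximation nearby.

Our stopping argument is the continuity method familiar from differential equations \cite[Sec.~1.3]{tao}. The contribution here is to use it to derive stability and localization from each other, in one step and for every $\nu\in[2,3)$. The gradient bound in Proposition~\ref{prop:conc} follows the Gaussian averaging proof of Hsu, Kakade and Zhang \cite{hkz}. The Hessian bound uses the matrix Bernstein inequality, as in \cite{lh}.

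\section{EXAMPLES AND APPLICATIONS}\label{sec:examples}

Nothing in this section is used to prove the main results.

\subsection{Examples}

\begin{example}[Score matching]
For an exponential family, the score matching loss is a convex quadratic in $\theta\in\reals^d$ \cite[Sec.~4.1]{lh}, so $R$ can be arbitrarily small. Under Assumptions~\ref{a:grad} and~\ref{a:hess}, both confidence sets are therefore valid once $n\ge4(K_2+2\sigma_H^2)\log(4d/\delta)$.
\end{example}

\begin{example}[Misspecified location model]\label{ex:location}
Let $\ell(\theta;z)=\frac12\norm{\theta-z}_2^2$. Appendix~\ref{app:examples} shows that, even for this loss, the bounds in Theorems~\ref{thm:est} and~\ref{thm:wald} cannot be replaced by
\begin{equation}\label{eq:false}
\frac{a\,d_\star+b\,K_1^2\norm{\Omega_\star}_2\log(e/\delta)}{n}
\end{equation}
for any absolute constants $a$ and $b$. The leading coefficients $16$ and $24$ in \cite[Appx.~A.2]{lh} must therefore be allowed to depend on $K_1$. They come from a bound on $g^2$ of the form \eqref{eq:false} with $a=1$, which can fail when the gradient has dependent coordinates. Whenever that bound on $g^2$ does hold, Proposition~\ref{prop:local} gives the smaller coefficients $9$ and $15$.
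\end{example}

\subsection{Three Classical Tests}

Under the null hypothesis $\ts=\theta_0$ and the conditions of Theorem~\ref{thm:est}, the critical values $15\varepsilon_n$ and $3\varepsilon_n$ give Wald and LR tests of level $\delta$. For Rao's statistic $\norm{S_n(\theta_0)}_{H_n(\theta_0)^{-1}}^2$, the critical value $\frac52\varepsilon_n$ suffices by Proposition~\ref{prop:conc}, since $\Delta(\ts)\le3/5$ implies $H_n(\ts)\succeq\frac25H_\star$.

\appendix

\section{Proof of main results}\label{app:proofs}

\subsection{Localization}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{Step 1. Bound the third derivative wherever $\Delta\le2/3$.}
Suppose that $\Delta(\theta)\le2/3$ and $\norm{u}_{H_\star}=\norm{v}_{H_\star}=1$. Every $H(\theta;Z_i)$ is positive semidefinite, so
\[
\norm{v}_{H(\theta;Z_i)}^2\le n\norm{v}_{H_n(\theta)}^2\le2n.
\]
Also $\norm{v}_2\le\lambda_\star^{-1/2}$. Insert these two bounds in \eqref{eq:gsc} for $\ell(\cdot;Z_i)$ and average over $i$ to get
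\begin{equation}\label{eq:third}
|D^3L_n(\theta)[u,u,v]|\le\kappa\norm{u}_{H_n(\theta)}^2\le2\kappa.
\end{equation}

\emph{Step 2. Walk along a segment.}
Let $\mathcal L:=\{\theta\in\Theta:L_n(\theta)\le L_n(\ts)\}$. This is a closed convex subset of $\reals^d$, because $L_n$ is closed and convex. Fix $\theta\in\mathcal L$ and write $\theta=\ts+Tv$ with $T\ge0$ and $\norm{v}_{H_\star}=1$. For $t\in[0,T]$, put
\[
x_t:=\ts+tv\in\mathcal L,\qquad \varphi(t):=L_n(x_t)-L_n(\ts)\le0.
\]
Let $\tau$ be the largest number in $[0,T]$ such that $\Delta(x_t)\le2/3$ for all $t\in[0,\tau]$. It exists because $\Delta$ is continuous and $\Delta(\ts)\le3/5$.

On $[0,\tau]$ we have $\varphi''(t)=\norm{v}_{H_n(x_t)}^2\ge1/3$, and $\varphi'(0)\ge-g$ by Cauchy--Schwarz. Integrating once and then again gives
\begin{equation}\label{eq:growth}
\varphi'(\tau)\ge\tau/3-g,\qquad \varphi(\tau)\ge\tau^2/6-g\tau.
\end{equation}
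Since $\varphi(\tau)\le0$, it follows that $\tau\le6g$. By \eqref{eq:third}, the function $t\mapsto\norm{u}_{H_n(x_t)}^2$ is $2\kappa$-Lipschitz on $[0,\tau]$ whenever $\norm{u}_{H_\star}=1$. Hence
\[
\Delta(x_\tau)\le\Delta(\ts)+2\kappa\tau\le\frac35+\frac{12}{200}<\frac23.
\]
If $\tau<T$, continuity would contradict the maximality of $\tau$. So $\tau=T$. We have shown that every $\theta\in\mathcal L$ satisfies $\norm{\theta-\ts}_{H_\star}\le6g$ and $\Delta(\theta)\le2/3$.

\emph{Step 3. Read off the conclusions.}
By Step 2, the convex set $\mathcal L$ is compact and $H_n\succ0$ on it. Thus $L_n$ has a unique minimizer $\theta_n$ on $\mathcal L$, and hence on $\Theta$. If $\theta_n=\ts$, the three bounds are trivial. Otherwise take $\theta=\theta_n$ in Step 2. Minimality gives $\varphi'(T)\le0$, so \eqref{eq:growth} with $\tau=T$ yields
\[
\norm{\theta_n-\ts}_{H_\star}=T\le3g,\qquad
2[L_n(\ts)-L_n(\theta_n)]\le2gT-T^2/3\le3g^2.
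\]
Finally, $\Delta(\theta_n)\le2/3$ gives $\norm{\theta_n-\ts}_{H_n(\theta_n)}^2\le\frac53T^2\le15g^2$.
\end{proof}

\subsection{Concentration at the target}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
We show that each bound fails with probability at most $\delta/2$.

\emph{Step 1. The gradient.}
Let $W:=\sqrt n\,H_\star^{-1/2}S_n(\ts)$ and $k:=c_0K_1^2$. For $w\in\reals^d$, the variable $w^\top H_\star^{-1/2}S(\ts;Z)$ is centered, and its $\psi_2$ norm is at most $K_1\norm{w}_{\Omega_\star}$ by Assumption~\ref{a:grad}. Lemma~\ref{lem:mgf} and independence give $\E\exp(w^\top W)\le\exp(k\norm{w}_{\Omega_\star}^2/2)$. Take $\gamma\sim\mathcal N(0,I_d)$ independent of $W$, and let $s:=1/(2k\norm{\Omega_\star}_2)$. Then
\[
\E e^{s\norm{W}_2^2/2}=\E e^{\sqrt s\,\gamma^\top W}
\le\E e^{sk\,\gamma^\top\Omega_\star\gamma/2}
=\det(I_d-sk\Omega_\star)^{-1/2}\le e^{skd_\star},
\]
where the last step uses $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$. By Markov's inequality, with probability at least $1-\delta/2$,
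\[
ng^2=\norm{W}_2^2\le2kd_\star+4k\norm{\Omega_\star}_2\log(2/\delta)\le n\varepsilon_n.
\]

\emph{Step 2. The Hessian.}
The quantity $\Delta(\ts)$ is the norm of an average of $n$ independent copies of $Q$, so we need moment bounds for both $Q$ and $-Q$. For all $j\ge2$,
\[
\E[(\pm Q)^j]\preceq\tfrac12j!\,K_2^{j-2}\cdot\tfrac76\sigma_H^2I_d.
\]
For even $j$, this follows from Assumption~\ref{a:hess}. For odd $j$, apply $2|x|^j\le jK_2x^{j-1}+x^{j+1}/(jK_2)$ to the eigenvalues of $Q$ and bound the two even moments by Assumption~\ref{a:hess}. This costs a factor $1+1/(2j)\le7/6$. Theorem~\ref{thm:bernstein}, applied to each sign with $t=3/5$, now gives
\[
\Prob\big(\Delta(\ts)\ge3/5\big)\le2d\exp\Big(-\frac{n}{8\sigma_H^2+4K_2}\Big)\le\frac\delta2.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:est} and~\ref{thm:wald} and Corollary~\ref{cor:lr}]
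On the event of Proposition~\ref{prop:conc}, we have $\Delta(\ts)\le3/5$ and $g^2\le\varepsilon_n$. By \eqref{eq:n} and $2^{\nu-2}\le2$,
\[
\kappa^2g^2\le\frac{8c_0K_1^2R^2d_\delta}{(n\lambda_\star)^{3-\nu}}\le\frac{8c_0}{C_0}=\frac1{200^2}.
\]
Proposition~\ref{prop:local} therefore applies and gives all three statements.
\end{proof}

\section{Examples and applications}\label{app:examples}

We verify Example~\ref{ex:location}. Given $a,b>0$, fix $A>\max\{a,2\}$ and $n\ge1$, and set $p:=1/(An)$ and $\delta:=1/(3A)$. Let $Z:=p^{-1/2}\xi\eta$, where $\xi$ is Bernoulli with mean $p$ and $\eta$ is independent of $\xi$ and uniform on $\{-1,1\}^d$. Then $\ts=0$, $H_n\equiv H_\star=G_\star=I_d$, $d_\star=d$, and $\theta_n$ is the sample mean.

For a unit vector $u$ and an independent $\gamma\sim\mathcal N(0,1)$,
\[
\E e^{(u^\top\eta)^2/4}=\E e^{\gamma u^\top\eta/\sqrt2}\le\E e^{\gamma^2/4}=\sqrt2.
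\]
Thus Assumption~\ref{a:grad} holds with $K_1^2=4/p=4An$, whatever the dimension. The third derivative of the loss and the matrix $Q$ both vanish. Hence $\sigma_H=0$, and $R$ and $K_2$ can be taken small enough to meet \eqref{eq:n} and the sample-size conditions of \cite[Appx.~A.2]{lh}. The additional factor $\omega_\nu^2$ in the Wald radius there tends to $1$ as $R\to0$.

With probability $np(1-p)^{n-1}\ge A^{-1}(1-A^{-1})>\delta$, exactly one observation is nonzero. In that case
\[
n\norm{\theta_n-\ts}_2^2=\frac{d}{np}=Ad.
\]
For large $d$, this exceeds $ad+4bAn\log(e/\delta)$, which is $n$ times \eqref{eq:false}.

\section{Technical tools}\label{app:tools}

For a real random variable $X$, let $\norm{X}_{\psi_2}:=\inf\{t>0:\E e^{X^2/t^2}\le2\}$. For a random vector, let $\norm{X}_{\psi_2}:=\sup_{\norm{u}_2=1}\norm{u^\top X}_{\psi_2}$.

\begin{lemma}[{\cite[Prop.~2.5.2]{vershynin}}]\label{lem:mgf}
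There is an absolute constant $c_0$ such that every centered sub-Gaussian variable $X$ satisfies $\E e^{tX}\le\exp(c_0t^2\norm{X}_{\psi_2}^2/2)$ for all $t\in\reals$.
\end{lemma}

\begin{theorem}[{Matrix Bernstein inequality, \cite[Thm.~6.2]{tropp}}]\label{thm:bernstein}
Let $Q_1,\dots,Q_n$ be independent centered symmetric $d\times d$ random matrices with $\E[Q_i^j]\preceq\frac12j!\,K^{j-2}\sigma^2I_d$ for all $i$ and all $j\ge2$. Then, for $t>0$,
\[
\Prob\Big(\lambda_{\max}\Big(\frac1n\sum_{i=1}^nQ_i\Big)\ge t\Big)\le d\exp\Big(-\frac{nt^2}{2(\sigma^2+Kt)}\Big).
\]
\end{theorem}

\end{document}
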